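\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}

\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}

\newcommand\cris{{\rm cris}}
\newcommand\perf{{\rm perf}}

\newcommand\Aut{{\rm Aut}}
\newcommand\Br{{\rm Br}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Spec{{\rm Spec}}

\numberwithin{equation}{section}

\title[Brauer--Manin obstruction at places of good reduction]
{On the Brauer--Manin obstruction at places of good reduction
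in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a smooth projective surface over a global function field,
and $v$ a place of good reduction whose special fibre has
torsion-free Picard scheme. We determine when $v$ takes part in the
Brauer--Manin obstruction over some finite extension. This happens
if and only if the unipotent Brauer group of $X$ is nonzero, or a
canonical subobject of the $F$-isocrystal $H^2_{\cris}(X)$ has bad
reduction at $v$. For an ordinary K3 surface, the places so obtained
are exactly those of non-ordinary good reduction. The criterion
also holds in higher dimensions if the geometric Brauer group is
$p$-divisible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The Brauer group of the ring of integers of a local field is zero.
So a Brauer class on a proper variety over such a field vanishes at
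all rational points, as soon as it extends to a proper model.
This suggests that places of good reduction should play little part
in the Brauer--Manin obstruction. Swinnerton-Dyer asked whether they
play any, for smooth projective varieties over a number field with
torsion-free geometric Picard group (see \cite{CS13}). Bright and
Newton showed that they can \cite{BN}. By work of Ambrosi, Newton and
Pagano \cite{ANP}, almost all places do so over suitable finite
extensions if the variety carries a nonzero regular $2$-form.

Now let $X$ be a smooth, projective, geometrically integral variety
over a global field $k$ of characteristic $p > 0$. A place $v$ of $k$
is \emph{relevant} if some class in $\Br(X)$ takes two distinct values
on $X(k_v)$. It is \emph{potentially relevant} if some place above $v$
of a finite extension $L/k$, possibly inseparable, is relevant for
$X_L$. The quotient of $\Br(X_{\bar k})[p^{\infty}]$ by its largest
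divisible subgroup consists of the points of a quasi-algebraic group,
whose neutral component $U_X$ is the \emph{unipotent Brauer group}.
We say that a Picard scheme is \emph{torsion-free} if its $n$-torsion
subgroup scheme is trivial for all $n \geq 1$.

After work of Valloni on supersingular K3 surfaces \cite{Va}, Lazda
and Skorobogatov established a dichotomy \cite[Cor.~B]{LS}. If
$U_X = 0$ and $\Pic_{X/k}$ is torsion-free, then finitely many places
are potentially relevant; otherwise, all but finitely many are. Their
proof rests on the generic representability of flat cohomology
\cite{BrO}, and they point out that it gives little control over the
exceptional places. They show that there are none if $X$ is constant,
and that places of good reduction do not contribute if $\Pic_{X/k}$
is torsion-free and $\Br(X_{\bar k})[p] = 0$. This leaves open the
question of which places of good reduction are potentially relevant,
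already for ordinary K3 surfaces.

To state our answer, let $H_X$ be the second rational crystalline
cohomology of $X$, viewed as an $F$-isocrystal over the imperfect
field $k$. There is a smallest subobject
\[ N_X \subset H_X \]
such that $1$ is not a slope of $H_X/N_X$. We say that $N_X$ has
\emph{good reduction} at $v$ if its pull-back to $k_v$ extends to an
$F$-isocrystal over the ring of integers $\cO_v$, and \emph{bad
reduction} otherwise. The latter may well occur at places where $X$
has good reduction.

\begin{thm}
Let $X$ be a smooth, projective, geometrically integral surface over
$k$. Assume that $X$ has a smooth proper model over $\cO_v$ whose
special fibre has torsion-free Picard scheme. Then $v$ is potentially
relevant if and only if $U_X \neq 0$ or $N_X$ has bad reduction
at $v$.
\end{thm}

For K3 surfaces, the criterion reduces to a comparison of heights
(Theorem \ref{thm:K3}). If $X$ is ordinary, then a place of good
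reduction is potentially relevant if and only if the reduction is not
ordinary. If $X$ has any finite height, then either no place of good
reduction is potentially relevant, or exactly those where the height
jumps are.

The proof does not use any representability theorem for flat
cohomology. In Section \ref{sec:iso}, we consider an $F$-isocrystal
over $\cO_v$, and the solutions of $\varphi(x) = px$ in its geometric
generic fibre. The subobject that they generate is described in
Subsection \ref{subsec:N}. In the presence of a self-duality, we show
in Subsection \ref{subsec:integral} that it has good reduction exactly
when all the solutions are integral. Subsection \ref{subsec:newton}
relates this to Newton polygons.

In Section \ref{sec:places}, we first show that $v$ is potentially
relevant if and only if some geometric Brauer class does not extend to
the model (Proposition \ref{prop:extension}). As in \cite{LS}, one
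implication comes from a theorem of Krishna and Majumder \cite{KrM}.
We then treat the unipotent and the divisible parts of the Brauer group
in turn. This yields the main result, together with a version in
higher dimensions (Theorem \ref{thm:main}).

Three situations are not covered: places of bad reduction, places
where the Picard scheme of the special fibre has torsion, and varieties
of dimension at least $3$ for which $\Br(X_{\bar k})[p^{\infty}]$ is
a nonzero finite group modulo its largest divisible subgroup. In the
last case, bad reduction of $N_X$ is still a sufficient condition.

\section{Vectors of slope one in $F$-isocrystals}
\label{sec:iso}

\subsection{The subobject generated by the slope one part}
\label{subsec:N}

Let $K$ be a field of characteristic $p$ having a $p$-basis which
consists of one element $t$. Choose a Cohen ring $\Lambda$ of $K$ and
a lift of $t$, still denoted by $t$; set $E := \Lambda[1/p]$. Each
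$\Lambda/p^n$ is formally \'etale over $(\bZ/p^n)[t]$. Hence $\Lambda$
has a unique Frobenius lift $\sigma$ with $\sigma(t) = t^p$, and
$(\Lambda,\sigma)$ is functorial for field extensions having the same
$p$-basis. The $p$-adic completion of the direct limit of $\Lambda$
along $\sigma$ is the Witt ring $W(K^{\perf})$ of the perfect closure.
Thus, every $a \in W(K^{\perf})$ has a unique expansion
\begin{equation}\label{eqn:expansion}
a = \sum_{\alpha \in \bZ[1/p] \cap [0,1)} a_{\alpha} \, t^{\alpha},
\end{equation}
where the $a_{\alpha} \in \Lambda$ tend $p$-adically to $0$.

By an $F$-isocrystal, we mean a nondegenerate $F$-crystal up to
isogeny; we refer to \cite{Katz, dJ} for these notions. An
$F$-isocrystal over $K$ is given by a finite-dimensional $E$-vector
space $H$, equipped with a connection $\nabla$ and a compatible
$\sigma$-linear map $\varphi$ whose linearization is bijective. The
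operator $D := \nabla_{t \, d/dt}$ satisfies
$D \varphi = p \, \varphi D$. The subobjects of $H$ are the subspaces
stable under $\varphi$ and $D$.

For a perfect field $B \supset K$, we set
$H_B := H \otimes_{\Lambda} W(B)$. This is the direct sum of its
isoclinic parts, compatibly with extensions of $B$; the slopes of
$H_B$ are called the slopes of $H$. The slope decomposition need not
descend to $K$, but the increasing slope filtration does. In
particular, we have subobjects
\[ H^{<1} \subset H^{\leq 1} \subset H. \]

If $1$ is a slope of neither $H/H'$ nor $H/H''$, then it is not a slope
of $H/(H' \cap H'')$, which embeds in their direct sum. So there is a
smallest subobject $N(H)$ such that $1$ is not a slope of $H/N(H)$.
Clearly, $N(H) \subset H^{\leq 1}$.

\begin{lemma}\label{lem:N}
Let $x_1, \ldots, x_r$ be a basis of the slope one part $P$ of
$H_{K^{\perf}}$. Using {\rm (\ref{eqn:expansion})}, write
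$x_i = \sum_{\alpha} x_{i,\alpha} \, t^{\alpha}$, where
$x_{i,\alpha} \in H$.

\begin{enumerate}

\item[{\rm (i)}] $N(H)$ is spanned over $E$ by the vectors
$D^j x_{i,\alpha}$, where $j \geq 0$.

\item[{\rm (ii)}] The formation of $N(H)$ commutes with field
extensions having $t$ as a $p$-basis.

\end{enumerate}

\end{lemma}

\begin{proof}
(i) For any subspace $H' \subset H$, we have
$P \subset H'_{K^{\perf}}$ if and only if $H'$ contains all the
$x_{i,\alpha}$; this follows from the uniqueness of expansions in
$(H/H')_{K^{\perf}}$. If $H'$ is a subobject, then this condition means
that $1$ is not a slope of $H/H'$. So $N(H)$ is the smallest subobject
containing the span $H_0$ of the $x_{i,\alpha}$.

Let $H_1$ be the span of $\varphi(H_0)$. Then $(H_1)_{K^{\perf}}$
contains $\varphi(P) = P$, and hence $H_0 \subset H_1$. These spaces
have the same dimension, so that $H_0$ is stable under $\varphi$.
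By the Leibniz rule, the span of the $D^j x_{i,\alpha}$ is stable
under $D$; in particular, it contains each $D^j(H_0)$. It is also
stable under $\varphi$, since $\varphi D^j = p^{-j} D^j \varphi$.
Thus, it equals $N(H)$.

(ii) After such an extension, the $x_i$ still form a basis of the
slope one part, and their expansions are unchanged.
\end{proof}

A related comparison between the global and the local behavior of the
slope filtration, at points where the Newton polygon does not jump,
is due to D'Addezio and van Hoften \cite{DvH}.

\subsection{Integrality}
\label{subsec:integral}

We now take $K = \bF((t))$, where $\bF$ is a finite field, and set
$\cO := \bF[[t]]$ and $A := W(\bF)[[t]]$. Then $\Lambda$ is the
$p$-adic completion of $A[1/t]$. Let $C$ be an algebraic closure of
$K$, with valuation ring $V$ and residue field $\kappa$.

An $F$-isocrystal $\cH$ over $\cO$ is given by a finite free module
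over the principal ideal domain $A[1/p]$, equipped with $\varphi$ and
$\nabla$. We denote its generic fibre by
$H := \cH \otimes_A \Lambda$, and we set
$\cH_B := \cH \otimes_A W(B)$ for any perfect $\cO$-algebra $B$.
Thus, $\cH_V \subset H_C$, and $\cH_{\kappa}$ is the geometric special
fibre. We will use the following results:

\begin{enumerate}

\item[(a)] The functor $\cH \mapsto H$ is fully faithful
\cite[Thm.~1.1]{dJ}.

\item[(b)] The Newton polygon of $\cH_{\kappa}$ lies on or above that
of $H$, and has the same endpoints \cite[2.3.1]{Katz}.

\item[(c)] If these polygons coincide, then the slope filtration of $H$
extends to $\cH$ \cite[2.6]{Katz}.

\end{enumerate}

An $F$-isocrystal over $K$ has \emph{good reduction} if it lies in the
essential image of the functor in (a). For any $F$-isocrystal $H$ over
$K$, we set
\[ M(H) := \{ x \in H_C \mid \varphi(x) = p x \}. \]
By the Dieudonn\'e--Manin theorem, a basis of $M(H)$ over $\bQ_p$ is a
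basis of the slope one part of $H_C$. The next lemma is a
semilinear form of the fact that the $C$-points of a $p$-divisible
group over $\cO$ extend to $V$.

\begin{lemma}\label{lem:top}
Let $\cH$ be an $F$-isocrystal over $\cO$ such that all slopes of $H$
are at most $1$. Then $M(H) \subset \cH_V$.
\end{lemma}

\begin{proof}
Choose a basis of $\cH$. Let $L \subset \cH_V$ and $L_C \subset H_C$
be its spans over $W(V)$ and $W(C)$; then $L_C \cap \cH_V = L$. Since
$V$ is perfect, $\varphi$ is bijective on $\cH_V$. Consider the
$\sigma^{-1}$-linear map $\psi := p \, \varphi^{-1}$. In view of the
assumption on slopes and the Dieudonn\'e--Manin theorem, there exists
$c \geq 0$ such that $p^c \psi^n(L_C) \subset L_C$ for all $n \geq 0$.
Thus, $p^c \psi^n(L) \subset L$ as well.

Let $x \in M(H) \cap L_C$ and $r \geq 1$. Multiplication by a
Teichm\"uller lift $[b]$ multiplies the $i$th Witt component by
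$b^{p^i}$. So there exists an integer $a \geq 1$ such that
$[t^a] \, x \in L + p^r L_C$. Applying $p^c \psi^n$ and using
$\psi(x) = x$, we get
\[ [t^{a/p^n}] \, p^c x \in L + p^r L_C \quad (n \geq 0). \]
If $(y_0, y_1, \ldots) \in W(C)$ is a coordinate of $p^c x$, this
means that $t^{a p^{i - n}} y_i \in V$ for all $i < r$ and all $n$.
Letting $n$ tend to infinity, we see that $y_i \in V$. As $r$ is
arbitrary, it follows that $p^c x \in L$.
\end{proof}

A \emph{polarization} of $\cH$ is a horizontal symmetric bilinear form
on $\cH$, with values in $A[1/p]$, which is nondegenerate on $H$ and
satisfies
\[ \langle \varphi(x), \varphi(y) \rangle =
p^2 \, \sigma (\langle x, y \rangle). \]
The isoclinic parts of $H_C$ of slopes $\lambda, \mu$ are then
orthogonal unless $\lambda + \mu = 2$. So a polarization restricts to a
nondegenerate form on $M(H)$, with values in $\bQ_p$.

\begin{proposition}\label{prop:integral}
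For a polarized $F$-isocrystal $\cH$ over $\cO$, the following are
equivalent:

\begin{enumerate}

\item[{\rm (i)}] $M(H) \subset \cH_V$.

\item[{\rm (ii)}] $N(H)$ has good reduction.

\item[{\rm (iii)}] Some subobject $H'$ with
$N(H) \subset H' \subset H^{\leq 1}$ has good reduction.

\end{enumerate}

If they hold, then $N(H)$ is the generic fibre of a subobject
$\cN \subset \cH$ with $\cH/\cN$ free, and the specialization map
$M(H) \to \cH_{\kappa}$ is injective.
\end{proposition}

\begin{proof}
(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) Let $\cH'$ be an extension of $H'$ to $\cO$.
By (a), the inclusion of $H'$ extends to a morphism $\cH' \to \cH$.
We have $M(H) = M(H')$, since $1$ is not a slope of $H/H'$. So the
assertion follows from Lemma \ref{lem:top} applied to $\cH'$.

(i)$\Rightarrow$(ii) The map $W(V)[1/p] \to W(\kappa)[1/p]$ is the
identity on $\bQ_p$. Hence the specialization map
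$M(H) \to \cH_{\kappa}$ preserves the bilinear form. As this form is
nondegenerate on $M(H)$, the map is injective.

The group $\Gamma := \Aut(C/K)$ acts continuously on $M(H)$, and
specialization is equivariant. The inertia group acts trivially on
$\cH_{\kappa}$, and hence on $M(H)$. By Lang's theorem,
$M(H) \otimes_{\bZ_p} W(\kappa)$ has therefore a basis consisting of
$\Gamma$-invariants. We map it to $\cH_V$ via the inclusion
$\kappa \subset V$. Since $V^{\Gamma} = \cO^{\perf}$, this yields vectors
\[ x_1, \ldots, x_r \in \cH_{\cO^{\perf}} \]
which form a basis of the slope one part of $H_C$, and hence of that of
$H_{K^{\perf}}$.

The $t^{\alpha}$ form a basis of $\cO^{\perf}$ over $\cO$. So the
coefficients in (\ref{eqn:expansion}) of any element of
$W(\cO^{\perf})$ lie in $A$. Thus, all the $x_{i,\alpha}$ lie in $\cH$,
and so do the $D^j x_{i,\alpha}$. By Lemma \ref{lem:N}, it follows that
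$N(H)$ is spanned by
\[ \cN := \cH \cap N(H). \]
This submodule of $\cH$ is stable under $\varphi$ and $\nabla$. The
quotient $\cH/\cN$ is torsion-free, hence free; in particular,
$\cN \otimes_A \Lambda = N(H)$. The determinant of $\varphi$ on $\cN$
divides that on $\cH$, and hence is a unit. Finally, the intersection
of $N(H)$ with a crystal lattice in $\cH$ is a reflexive $A$-module,
hence free, and so is a crystal lattice in $\cN$. Thus, $\cN$ is an
$F$-isocrystal over $\cO$ which extends $N(H)$.
\end{proof}

\subsection{Newton polygons}
\label{subsec:newton}

We say that an $F$-isocrystal $H$ over a field as in Subsection
\ref{subsec:N} is \emph{split in slope one} if $N(H)$ is isoclinic of
slope $1$; equivalently, the extension $H^{\leq 1}$ of
$H^{\leq 1}/H^{<1}$ by $H^{<1}$ splits.

\begin{corollary}\label{cor:newton}
Let $\cH$ be a polarized $F$-isocrystal over $\cO$.

\begin{enumerate}

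\item[{\rm (i)}] If $H$ and $\cH_{\kappa}$ have the same Newton
polygon, or if $H$ is split in slope one, then $N(H)$ has good
reduction.

\item[{\rm (ii)}] If the slope $1$ has smaller multiplicity in
$\cH_{\kappa}$ than in $H$, then $N(H)$ has bad reduction.

\item[{\rm (iii)}] If $\cH_{\kappa}$ is isoclinic of slope $1$, then
$N(H)$ has good reduction if and only if $H$ is split in slope one.

\end{enumerate}

\end{corollary}

\begin{proof}
(i) In the first case, $H^{\leq 1}$ has good reduction by (c), and
Proposition \ref{prop:integral} applies. In the second case, the form
is nondegenerate on $N(H)$, and hence $H = N(H) \oplus N(H)^{\perp}$.
The corresponding projector extends to $\cH$ by (a), and its image
extends $N(H)$.

(ii) If $N(H)$ has good reduction, then $M(H)$ embeds in the space of
solutions of $\varphi(x) = px$ in $\cH_{\kappa}$, by Proposition
\ref{prop:integral}. The dimensions of these spaces are the two
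multiplicities.

(iii) Assume that $N(H)$ has good reduction, and let $\cN$ be as in
Proposition \ref{prop:integral}. Then
$\cN_{\kappa} \subset \cH_{\kappa}$ is isoclinic of slope $1$. By (b),
the slopes of $N(H)$ have average $1$. As they are at most $1$, they
are all equal to $1$. The converse follows from (i).
\end{proof}

\section{Relevant places of good reduction}
\label{sec:places}

\subsection{Extension of Brauer classes}
\label{subsec:extension}

Let $X$ be a smooth, projective, geometrically integral variety of
dimension $d \geq 2$ over a global field $k$ of characteristic $p$.
Fix a place $v$ and a uniformizer $t \in k$ at $v$. We apply the
notation of Subsection \ref{subsec:integral} to $K := k_v$. Throughout
this section, we assume that \emph{$X_K$ has a smooth proper model
$\pi : \cX \to \Spec(\cO)$ whose special fibre has torsion-free Picard
scheme}. Cohomology with coefficients in $\mu_n$ is taken for the fppf
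topology, and $\Br(Y) := H^2(Y,\bG_m)$.

For any $n \geq 1$, the group space $\Pic_{\cX/\cO}[n]$ is proper over
$\cO$ (see \cite[8.4]{BLR}) with trivial special fibre. So it is
finite, and hence trivial by Nakayama's lemma. This yields
\begin{equation}\label{eqn:R1}
\pi_* \mu_n = \mu_n, \quad R^1 \pi_* \mu_n = 0.
\end{equation}
Also, $\Pic_{X/k}$ is torsion-free; in particular, $b_1(X) = 0$.

\begin{lemma}\label{lem:inj}
Let $R$ be a discrete valuation ring over $\cO$, or $R = V$. Denote by
$Q$ its fraction field. Then the restriction maps
\[ \Br(\cX_R)[n] \longrightarrow \Br(\cX_Q)[n], \quad
H^2(\cX_R,\mu_n) \longrightarrow H^2(\cX_Q,\mu_n) \]
are injective and have isomorphic cokernels.
\end{lemma}

\begin{proof}
By passing to the limit, we may assume that $R$ is a discrete valuation
ring. Then $\cX_R$ is regular, and its special fibre is an integral
principal divisor. Hence $\Pic(\cX_R) \to \Pic(\cX_Q)$ is bijective,
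and $\Br(\cX_R) \to \Br(\cX_Q)$ is injective
\cite[Thm.~3.5.5]{CS21}. We conclude by the Kummer sequence.
\end{proof}

Next, we check that potential relevance is a local property.

\begin{lemma}\label{lem:local}
The place $v$ is potentially relevant if and only if there exist a
finite extension $K'/K$ and a class in $\Br(X_{K'})$ which is not
constant on $X(K')$.
\end{lemma}

\begin{proof}
The direct implication is clear. Conversely, let
$\beta \in \Br(X_{K'})$ take distinct values at $x, y \in X(K')$. The
field $K'$ is a completion of a finite extension $L$ of $k$. It is
separable over $L$, and hence is a filtered union of smooth
$L$-algebras. So there exist a smooth $L$-variety $T$, a point
$\tau \in T(K')$ and a class $\gamma \in \Br(X_L \times_L T)$ whose
fibre at $\tau$ is $\beta$. We may assume that $T$ is \'etale over an
affine space.

The function $\tau' \mapsto \gamma(x,\tau') - \gamma(y,\tau')$ is
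locally constant on $T(K')$ (see \cite[Prop.~10.5.2]{CS21}), and is
nonzero at $\tau$. As $L$ is dense in $K'$, the inverse function
theorem shows that it is nonzero at a point $\tau'$ lying above an
$L$-point of the affine space. Then $\tau'$ is defined over a finite
extension $L' \subset K'$ of $L$, whose completion is $K'$. The fibre
of $\gamma$ at $\tau'$ is a class in $\Br(X_{L'})$ which separates
$x$ and $y$.
\end{proof}

We also need a descent statement. The use of the space of
trivializations of a gerbe in its proof is modelled on the study of
$R^2 \pi_* \mu_n$ by Bragg and Lieblich \cite[\S 2]{BrL}.

\begin{lemma}\label{lem:descent}
Let $K'/K$ be a finite extension with ring of integers $\cO'$, such
that $X(K') \neq \emptyset$. Let $\xi \in H^2(X_{K'},\mu_n)$. If the
image of $\xi$ in $H^2(X_C,\mu_n)$ extends to $\cX_V$, then $\xi$ is
the sum of a class coming from $\cX_{\cO'}$ and a class coming from
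$\Spec(K')$.
\end{lemma}

\begin{proof}
To simplify the notation, we assume that $K' = K$. Choose a section of
$\pi$, and consider the fppf sheaf $G := R^2 \pi_* \mu_n$. By
(\ref{eqn:R1}) and the Leray spectral sequence, the section yields
functorial decompositions
\[ H^2(\cX_S,\mu_n) = H^2(S,\mu_n) \oplus G(S) \]
for all $\cO$-schemes $S$. So we may assume that $\xi \in G(K)$.

We claim that $G(B) \to G(B[1/t])$ is injective for any finite flat
$\cO$-algebra $B$. Let $\eta$ be in the kernel, and represent it by a
$\mu_n$-gerbe over $\cX_B$. Since $\cX_B$ is proper and flat over $B$,
the sections of this gerbe form an algebraic stack, locally of finite
type over $B$ \cite[Thm.~1.3]{HR}. By (\ref{eqn:R1}), any two sections
are isomorphic locally on the base, and their automorphism group is
$\mu_n$. So this stack is a $\mu_n$-gerbe over an algebraic space $Z$,
which represents the subfunctor of $\Spec(B)$ where $\eta$ vanishes
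in $G$.

The monomorphism $Z \to \Spec(B)$ is locally of finite type. It is
quasi-compact, since $\Spec(B)$ has finitely many points. It satisfies
the valuative criterion for discrete valuation rings, by Lemma
\ref{lem:inj}. So it is proper, and hence a closed immersion. As $Z$
contains $\Spec(B[1/t])$ and $B$ has no $t$-torsion, we obtain
$Z = \Spec(B)$. This proves the claim.

By assumption, there exists a finite extension $K''/K$, with ring of
integers $\cO''$, such that $\xi_{K''}$ extends to some
$\xi'' \in G(\cO'')$. The two pull-backs of $\xi''$ to
$\cO'' \otimes_{\cO} \cO''$ agree after inverting $t$, and hence agree
by the claim. Thus, $\xi''$ descends to $G(\cO)$. The resulting class
extends $\xi$, since $G(K) \to G(K'')$ is injective.
\end{proof}

\begin{proposition}\label{prop:extension}
The place $v$ is potentially relevant if and only if the restriction map
\begin{equation}\label{eqn:res}
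\Br(\cX_V)[p^{\infty}] \longrightarrow \Br(X_C)[p^{\infty}]
\end{equation}
is not surjective.
\end{proposition}

\begin{proof}
Assume that $v$ is not potentially relevant. Any class in $\Br(X_C)$
comes from some $\beta \in \Br(X_{K'})$, where $K'/K$ is finite. By
Lemma \ref{lem:local}, $\beta$ is constant on $X(K'')$ for every finite
extension $K''/K'$. By a theorem of Krishna and Majumder, in the form
stated in \cite[Prop.~2.2]{LS}, the classes with this property are
exactly the sums of a class coming from $\cX_{\cO'}$ and a class coming
from $\Br(K')$. Thus, $\beta_C$ extends to $\cX_V$.

Conversely, assume that (\ref{eqn:res}) is surjective. Then so is
$H^2(\cX_V,\mu_n) \to H^2(X_C,\mu_n)$ for any $n$. Indeed, this follows
from Lemma \ref{lem:inj} if $n$ is a power of $p$, and from smooth and
proper base change if $n$ is prime to $p$. Let $K'/K$ be finite with
$X(K') \neq \emptyset$, and $\beta \in \Br(X_{K'})$. We may lift $\beta$
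to $H^2(X_{K'},\mu_n)$ for some $n$. By Lemma \ref{lem:descent},
$\beta$ is the sum of a constant class and a class coming from
$\cX_{\cO'}$. The latter vanishes on $X(K') = \cX(\cO')$, as
$\Br(\cO') = 0$. So $v$ is not potentially relevant.
\end{proof}

\subsection{The unipotent part}
\label{subsec:unipotent}

The following result is obtained in \cite{LS} under the assumption that
$R^2 \pi_* \mu_p$ is an affine group scheme of finite type over $\cO$.
We follow their idea that integral classes form a bounded set, but
work with a complex computing flat cohomology.

\begin{proposition}\label{prop:unipotent}
If $U_X \neq 0$, then $v$ is potentially relevant.
\end{proposition}

\begin{proof}
The assumption implies that $\Br(X_{\bar k})[p]$ is infinite (see the
proof of \cite[Lem.~1.5]{LS}). This group embeds in $\Br(X_C)[p]$
\cite[Prop.~5.2.2]{CS21}, and hence $H^2(X_C,\mu_p)$ is infinite. By
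Lemma \ref{lem:inj} and Proposition \ref{prop:extension}, it suffices
to show that
\begin{equation}\label{eqn:mup}
H^2(\cX_V,\mu_p) \longrightarrow H^2(X_C,\mu_p)
\end{equation}
is not surjective.

For a smooth scheme $Y$ over a perfect ring, denote by $\Omega^1$ the
sheaf of relative $1$-forms, by $\iota : Z^1 \to \Omega^1$ the
inclusion of the closed forms, and by $\mathsf{C}$ the Cartier
operator. By \cite[\S 2]{AM}, there is a functorial exact triangle
\[ R\Gamma(Y,\mu_p)[1] \longrightarrow R\Gamma(Y,Z^1)
\stackrel{\iota - \mathsf{C}}{\longrightarrow} R\Gamma(Y,\Omega^1). \]
For $Y = \cX_V$, the last two terms are perfect complexes of
$V$-modules, since $\Omega^1$ and the direct image of $Z^1$ under
relative Frobenius are vector bundles. We represent them by bounded
complexes $P$, $Q$ of finite free modules, mapping quasi-isomorphically
to the \v{C}ech complexes of a finite affine covering. Then $\iota$ is
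represented by a linear map $f : P \to Q$, up to a linear homotopy.
Likewise, $\mathsf{C}$ is represented by a $p^{-1}$-linear map
$g : P \to Q$, up to a $p^{-1}$-linear homotopy. Inverting $t$ in these
data yields the corresponding data for $X_C$.

So (\ref{eqn:mup}) is computed by the complex with terms
$P^i \oplus Q^{i-1}$ and differential
$(x,y) \mapsto (dx, f(x) - g(x) - dy)$. Choose bases, and replace the
coordinates of $x$ with their $p$th roots. Then the differentials are
given by additive polynomials with coefficients in $V$. We thus obtain
closed subgroups $G_1 \subset G_2 \subset \bG_{a,C}^m$ such that
\[ H^2(X_C,\mu_p) = (G_2/G_1)(C), \]
and the image of (\ref{eqn:mup}) is that of $G_2(C) \cap V^m$.

The affine algebraic group $G_2/G_1$ has infinitely many points, and
hence has positive dimension. So it carries a regular function which
takes all but finitely many values in $C$. The pull-back of this
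function to $G_2$ is the restriction of a polynomial, and hence is
bounded on $G_2(C) \cap V^m$. Thus, (\ref{eqn:mup}) is not surjective.
\end{proof}

\subsection{The divisible part}
\label{subsec:divisible}

The crystalline cohomology $R\Gamma_{\cris}(\cX/A)$ is a perfect
complex, compatible with derived base change (see \cite[\S 7]{BO}).
After inverting $p$, its cohomology modules are free, as they carry a
connection. So
\[ \cH := H^2_{\cris}(\cX/A)[1/p] \]
is an $F$-isocrystal over $\cO$, and
$\cH_B = H^2_{\cris}(\cX_B/W(B))[1/p]$ for any perfect $\cO$-algebra
$B$. The generic fibre $H$ is the pull-back of $H_X$ to $K$. Since $t$
is a $p$-basis of both $k$ and $K$, Lemma \ref{lem:N} shows that $N(H)$
is the pull-back of $N_X$.

Choose an ample line bundle on $X$, extend it to the regular scheme
$\cX$, and denote by $\ell \in \cH$ its Chern class. The form
\[ \langle x, y \rangle := {\rm Tr}(x \cup y \cup \ell^{d-2}) \]
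is nondegenerate on $H$ by the hard Lefschetz theorem \cite{KM}, and
hence is a polarization of $\cH$.

\begin{lemma}\label{lem:tate}
If the map {\rm (\ref{eqn:res})} is surjective, then
$M(H) \subset \cH_V$. The converse holds if $\Br(X_{\bar k})$ is
$p$-divisible.
\end{lemma}

\begin{proof}
Let $B$ be $V$ or $C$, and $Y := \cX_B$. The derived inverse limit
$R\Gamma(Y,\bZ_p(1))$ of the $R\Gamma(Y,\mu_{p^n})$ is the fibre of
$\varphi/p - 1$, viewed as a map from the first step of the Nygaard
filtration to $R\Gamma_{\cris}(Y/W(B))$. This holds for all
quasi-syntomic $\bF_p$-schemes, in particular for smooth schemes over a
perfect ring (see \cite[\S\S 7, 8]{BMS} and \cite[Thm.~7.3.5]{BhL}). The
inclusion of that first step has cone $R\Gamma(Y,\cO_Y)$, and hence
becomes an isomorphism after inverting $p$. As $b_1(X) = 0$, we obtain
a functorial isomorphism
\[ H^2(Y,\bZ_p(1))[1/p] \cong
\{ x \in \cH_B \mid \varphi(x) = px \}. \]
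Also, $H^1(Y,\mu_{p^n}) = H^1(B,\mu_{p^n}) = 0$ by (\ref{eqn:R1}),
and hence $H^2(Y,\bZ_p(1)) = \varprojlim H^2(Y,\mu_{p^n})$.
The first assertion now follows from Lemma \ref{lem:inj}.

Assume that $\Br(X_{\bar k})$ is $p$-divisible. Then $U_X = 0$, and
hence $\Br(X_{\bar k}) \cong \Br(X_C)$ by \cite[Lem.~1.2]{LS}. Consider
the functorial maps
\[ H^2(Y,\bZ_p(1))[1/p] \longrightarrow T_p \Br(Y)[1/p]
\longrightarrow \Br(Y)[p^{\infty}], \]
where $T_p$ denotes the Tate module, and the second map sends
$p^{-n} (\beta_i)_{i \geq 1}$ to $\beta_n$. The first map is
surjective by the Kummer sequence, since the groups $\Pic(Y)/p^n$ form
a surjective system. For $Y = X_C$, the second map is surjective by
divisibility. If $M(H) \subset \cH_V$, then the left-hand term is the
same for $\cX_V$ and for $X_C$. So (\ref{eqn:res}) is surjective.
\end{proof}

\begin{lemma}\label{lem:surface}
If $X$ is a surface and $U_X = 0$, then $\Br(X_{\bar k})$ is
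$p$-divisible.
\end{lemma}

\begin{proof}
By flat duality \cite[\S 5]{Milne}, each $H^i(X_{\bar k},\mu_p)$
consists of the points of a quasi-algebraic group; the neutral
components in degrees $i$ and $5 - i$ are dual, and so are the groups
of components in degrees $i$ and $4 - i$. Here $H^1(X_{\bar k},\mu_p)$
vanishes, and $H^2(X_{\bar k},\mu_p)$ is finite by \cite[Lem.~1.5]{LS}.
Thus, $H^3(X_{\bar k},\mu_p) = 0$. This group contains
$\Br(X_{\bar k})/p$ by the Kummer sequence.
\end{proof}

The theorem of the introduction is contained in the following:

\begin{theorem}\label{thm:main}
With the assumptions of this section:

\begin{enumerate}

\item[{\rm (i)}] If $U_X \neq 0$, or if $N_X$ has bad reduction at $v$,
then $v$ is potentially relevant.

\item[{\rm (ii)}] The converse holds if $X$ is a surface, or if
$\Br(X_{\bar k})$ is $p$-divisible.

\end{enumerate}

\end{theorem}

\begin{proof}
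(i) Assume that $v$ is not potentially relevant. Then $U_X = 0$ by
Proposition \ref{prop:unipotent}. Moreover, $M(H) \subset \cH_V$ by
Proposition \ref{prop:extension} and Lemma \ref{lem:tate}. So $N_X$ has
good reduction at $v$ by Proposition \ref{prop:integral}.

(ii) Assume that $U_X = 0$ and that $N_X$ has good reduction at $v$.
In both cases, $\Br(X_{\bar k})$ is $p$-divisible (Lemma
\ref{lem:surface}). Also, $M(H) \subset \cH_V$ by Proposition
\ref{prop:integral}. Thus, (\ref{eqn:res}) is surjective by Lemma
\ref{lem:tate}, and we conclude by Proposition \ref{prop:extension}.
\end{proof}

Together with Corollary \ref{cor:newton}, this yields:

\begin{corollary}\label{cor:slopes}
Assume that $\Br(X_{\bar k})$ is $p$-divisible.

\begin{enumerate}

\item[{\rm (i)}] If the Newton polygon of $H^2_{\cris}$ does not jump
at $v$, or if $H_X$ is split in slope one, then $v$ is not potentially
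relevant.

\item[{\rm (ii)}] If the multiplicity of the slope $1$ drops at $v$,
then $v$ is potentially relevant.

\item[{\rm (iii)}] If $H^2_{\cris}$ of the special fibre is isoclinic of
slope $1$, then $v$ is potentially relevant if and only if $H_X$ is not
split in slope one.

\end{enumerate}

\end{corollary}

\begin{remark}\label{rem:global}
The condition in (iii) does not involve $v$. So if one place as in
(iii) is not potentially relevant, then no place satisfying the
assumption of this section is potentially relevant.
\end{remark}

\subsection{K3 surfaces}
\label{subsec:K3}

The Picard scheme of a K3 surface is torsion-free. Thus, the above
results apply at all places where a K3 surface $X$ has good reduction.
If $X$ is supersingular, then $U_X \neq 0$ and all places are
potentially relevant by \cite{Va}. If the formal Brauer group of $X$
has finite height $h$, then $U_X = 0$, and $H_X$ has slopes
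\[ 1 - 1/h, \quad 1, \quad 1 + 1/h \]
with multiplicities $h$, $22 - 2h$, $h$ (see \cite[II.7.2]{Illusie}).

\begin{theorem}\label{thm:K3}
Let $X$ be a K3 surface of finite height $h$ over $k$. Let $v$ be a
place of good reduction, and $h_v$ the height of the special fibre.

\begin{enumerate}

\item[{\rm (i)}] If $H_X$ is not split in slope one, then $v$ is
potentially relevant if and only if $h_v > h$.

\item[{\rm (ii)}] If $H_X$ is split in slope one, then $v$ is not
potentially relevant, and $h_v$ equals $h$ or $\infty$.

\item[{\rm (iii)}] If $X$ is ordinary, then $v$ is potentially relevant
if and only if the special fibre is not ordinary.

\end{enumerate}

\end{theorem}

\begin{proof}
Note that $h_v \geq h$ by (b).

(i) If $h_v = h$, then Corollary \ref{cor:slopes} (i) applies.
Conversely, assume that $v$ is not potentially relevant. Then $N(H)$
extends to a subobject $\cN \subset \cH$ with free quotient, by Theorem
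\ref{thm:main} and Proposition \ref{prop:integral}. The $F$-isocrystal
$H^{<1}$ is simple, since its rank is the denominator of its slope. It
meets $N(H)$ nontrivially by assumption, and hence
$N(H) = H^{\leq 1}$. So the generic fibre of $\cH/\cN$ is isoclinic of
slope $1 + 1/h$. By (b), the same holds for its special fibre. Thus,
$1 + 1/h$ is a slope of $\cH_{\kappa}$, that is, $h_v = h$.

(ii) The first assertion is contained in Corollary
\ref{cor:slopes} (i). The second one follows from it, in view of
Corollary \ref{cor:slopes} (ii).

(iii) By (i) and (ii), it suffices to show that $h_v = 1$ if $H_X$ is
split in slope one. Then $H = N(H) \oplus N(H)^{\perp}$, where
$N(H)^{\perp}$ is a nondegenerate plane containing the isotropic line
$H^{<1}$. Let $e$ span the other isotropic line of this plane. The
vector $\varphi(e)$ is isotropic and does not lie in $H^{<1}$, and
hence is a multiple of $e$. So is $De$, since
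$2 \langle De, e \rangle = 0$. Thus, $H^{<1}$ is a direct summand of
the $F$-isocrystal $H$. By (a) and (b), it extends to a direct summand
of $\cH$ whose special fibre has slope $0$. Hence $h_v = 1$.
\end{proof}

\begin{examples}\label{ex:kummer}
We assume that $p$ is odd, so that the Kummer construction preserves
good reduction. The Kummer surface of an abelian surface is ordinary if
and only if that abelian surface is.

\smallskip

\noindent
(i) Let $k = \bF_p(\lambda)$. Let $X$ be the Kummer surface of the
product of the Legendre curve $y^2 = x(x-1)(x-\lambda)$ with an
ordinary elliptic curve defined over $\bF_p$. Then $X$ is ordinary, and
has good reduction away from $0, 1, \infty$. By Theorem \ref{thm:K3},
any other place is potentially relevant if and only if it is a zero of
the Deuring polynomial
\[ \sum_{i = 0}^{(p-1)/2} \binom{(p-1)/2}{i}^2 \lambda^i. \]

\smallskip

\noindent
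(ii) Consider a projective Shimura curve parametrizing abelian surfaces
with quaternionic multiplication and a fine level structure, where the
discriminant and the level are prime to $p$. Let $k$ be the function
field of a component of its reduction modulo $p$, and $X$ the Kummer
surface of the generic abelian surface. Then $X$ is ordinary and has
good reduction everywhere. The potentially relevant places are exactly
the supersingular points of the curve, which form a nonempty finite
set. So over some finite extension of $k$, there is a Brauer--Manin
obstruction to weak approximation on an ordinary K3 surface without any
place of bad reduction.
\end{examples}

\end{document}
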